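\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{subroutine}{Subroutine}
\newtheorem{property}{Property}
\newcommand{\R}{\mathbb R}
\title{Covering Points by Two Balls in Subcubic Time\\ without Enumerating Separating Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The 2-center problem asks for two congruent balls of least radius that together cover a point set. We solve it for $n$ points in $\R^3$ in $O(n^{5/2+\varepsilon})$ expected time. As far as we know, this is the first algorithm that is subcubic on every input. The previous bound of $O(n^3\log^5 n)$ comes from visiting every way of splitting the points by a plane. We restate the decision problem so that the planes disappear, solve it by rotational sweeps, and, as Gudmundsson and Wong do for the yolk, apply parametric search. The restated problem is not convex, but a linear algebra argument shows that it has only $O(n^2)$ candidate solutions.
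\end{abstract}

\section{Introduction}

Facility location and clustering both ask for a few centers that represent a large set of points. In the Euclidean $k$-center problem, the cost of a choice of $k$ centers is the largest distance from a point to its nearest center.

For $k=1$ this is the smallest enclosing ball problem, which takes linear expected time in any fixed dimension~\cite{welzl}. The case $k=2$ is the first that is not convex. In the plane, Sharir~\cite{sharir} gave a near-linear time algorithm, and a sequence of improvements~\cite{eppstein,chan} led to the optimal $O(n\log n)$ bound of Cho et al.~\cite{cho}.

Much less is known in three dimensions. Agarwal, Ben Avraham and Sharir~\cite{abs} give two randomised algorithms. The first takes $O(n^3\log^5 n)$ expected time. The second takes $O(n^2\log^5 n/(1-r^*/r_0)^3)$ expected time, where $r^*$ is the optimal radius and $r_0$ is the radius of the smallest enclosing ball. Since $r^*/r_0$ can be arbitrarily close to one, the second algorithm does not improve the worst case.

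The cubic bound has a simple cause. The bisector of the two centers splits the points into two clusters, and the general algorithm examines every split by a plane. There are $\Theta(n^3)$ such splits, so no data structure can make this approach subcubic. To our knowledge, it has remained open whether any algorithm is subcubic on all inputs.

Gudmundsson and Wong~\cite{gw} met a similar obstacle in spatial voting. The yolk is the smallest disk that meets all median lines of a planar point set, and earlier algorithms listed these lines. Their idea was to rewrite the decision problem in terms of the points that a candidate shape leaves outside. They then solved it with a rotating sweep whose events are input points, and optimised with Megiddo's parametric search~\cite{megiddo}. Chan, Har-Peled and Jones~\cite{chj} later obtained faster yolk algorithms by implicit linear programming. Both works rely on the convexity of the set of feasible solutions. Our algorithm resembles that of~\cite{gw} in outline and also uses parametric search, but for the 2-center problem, where convexity fails.

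\subsection{Problem Statement}

Given a set $P$ of $n\ge4$ points in $\R^3$, find the least radius $r^*$ such that two closed balls of radius $r^*$ cover $P$, and find the two balls.

We work in the real RAM, with the usual assumption that algebraic problems of constant size take constant time. The notation $O^*(\cdot)$ hides a factor $n^\varepsilon$, for an arbitrarily small constant $\varepsilon>0$. Until Section~\ref{sec:final} we assume that no four points of $P$ lie on a circle.

\subsection{Our Contributions and Results}

Our main result is an algorithm that computes the 2-center of $n$ points in $\R^3$ in $O^*(n^{5/2})$ expected time. It is exact, always correct, and its running time does not depend on $r^*/r_0$ or on the precision of the input. This settles the question of a subcubic algorithm. We do not reach near-quadratic time.

As in~\cite{gw}, we first remove the separating objects from the decision problem. A candidate is a single ball through at most three input points, and it is \emph{valid} if the points outside it fit in a second ball. We find candidates by rotating a ball about two points until it meets a third.

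Two structural facts take the place of convexity. First, only $O(n^2)$ triples give a valid ball. The proof adapts the linear algebra method of Lov\'asz for colour-critical hypergraphs~\cite{lovasz}, in the polynomial form used by Jansen and Pieterse~\cite{jp}. Second, a valid triple can be reached by a short rotation from a valid triple that uses a point of a random sample, or from the start of the rotation. This is related to Matou\v sek's traversal of the bases of an LP-type problem~\cite{matousek}. The sampling and range searching tools that we use are standard.

Section~\ref{sec:decision} gives the decision algorithm, assuming two lemmas and two subroutines. Section~\ref{sec:parametric} converts it into an optimisation algorithm. Section~\ref{sec:triples} proves the two lemmas, and Sections~\ref{sec:range}--\ref{sec:sub2} supply the subroutines. Section~\ref{sec:final} completes the proof of the main result.

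\section{Decision Algorithm}
\label{sec:decision}

In this section the radius $r$ is fixed.

\begin{definition}
The decision problem $D_P(r)$ asks whether two balls of radius $r$ cover $P$. The radius $r$ is \emph{regular} if no sphere of radius $r$ passes through four points of $P$.
\end{definition}

All but finitely many radii are regular. We assume that $r$ is regular, and also that $r<r_0$, since otherwise the answer is yes. Let $B(x)$ be the closed ball of radius $r$ about $x$. For $S\subseteq P$ and $c\in\R^3$, write
\[
K(S)=\bigcap_{x\in S}B(x),\qquad V(c)=P\setminus B(c).
\]
So $K(S)$ is the set of centers that cover $S$, and $V(c)$ is the set of points that the center $c$ misses. There are many planes that could separate the two clusters, but a constant number of planes suffice to separate the two centers.

\begin{lemma}
\label{lem:floor}
In $O(n)$ expected time we can compute at most 14 oriented planes, independent of $r$, with the following property. If $P=P_1\cup P_2$ is a partition and $K(P_1),K(P_2)$ are nonempty, then one of the planes has $K(P_1)$ strictly on its positive side and $K(P_2)$ strictly on its negative side.
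\end{lemma}

\begin{proof}
Let $o$ be the center of the smallest enclosing ball of $P$. There is a set $W\subseteq P$ of at most four points at distance $r_0$ from $o$, with weights $\lambda_w>0$ such that $\sum_{w\in W}\lambda_w(w-o)=0$. If $w\in W$ and $c\in B(w)$, then $|w-c|<|w-o|$, and hence $\langle w-o,c-o\rangle>0$. Summing shows that $K(W)$ is empty. So both $W_1=W\cap P_1$ and $W_2=W\cap P_2$ are nonempty. Put
\[
e=\sum_{w\in W_1}\lambda_w(w-o)=-\sum_{w\in W_2}\lambda_w(w-o).
\]
Then $\langle e,c-o\rangle$ is positive on $K(P_1)$ and negative on $K(P_2)$. There are at most $2^4-2$ choices of $W_1$.
\end{proof}

We call these planes \emph{floors}, and we treat each floor separately. The \emph{height} of a point is its signed distance from the current floor.

If $S$ and $K(S)$ are nonempty, then $K(S)$ has a unique lowest point, by strict convexity. We denote this point by $c(S)$ and its height by $v(S)$. Set $v(\emptyset)=-\infty$, and $v(S)=+\infty$ if $K(S)$ is empty. The function $v$ is monotone under inclusion. By Helly's theorem, every $S$ has a subset $T$ with $v(T)=v(S)$ and $|T|\le4$. If $v(S)$ is finite we can take $|T|\le3$, and then $c(T)=c(S)$.

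\begin{definition}
A triple $T\subseteq P$ is \emph{basic} if $0<v(T)<\infty$ and $v(T\setminus\{x\})<v(T)$ for each $x\in T$. A set $T$ with $v(T)$ finite is \emph{valid for} $R\subseteq P$ if
\[
v\bigl(V(c(T))\cap R\bigr)\le0 .
\]
\end{definition}

In words, the points of $R$ missed by $c(T)$ fit in a ball centered on or below the floor. Validity for $R$ implies validity for every subset of $R$. The three points of a basic triple $T$ are at distance exactly $r$ from $c(T)$, and since $r$ is regular, no other point of $P$ is.

Next we describe the sweep. When a ball of radius $r$ rotates with two points $a,b$ on its boundary, its center moves on the circle $\partial B(a)\cap\partial B(b)$.

\begin{definition}
Suppose that $\partial B(a)\cap\partial B(b)$ is a circle that is not horizontal. Its lowest and highest points divide it into two closed half circles, the \emph{rails} of the pair $\{a,b\}$. A point $x\in P$ is an \emph{event} of a rail $\gamma$ of $\{a,b\}$ if $\{a,b,x\}$ is basic and $c(\{a,b,x\})\in\gamma$. The \emph{time} of this event is $v(\{a,b,x\})$. A \emph{window} $(\gamma,z,z')$ is the set of events of $\gamma$ with time strictly between $z$ and $z'$, where each of $z,z'$ is infinite or is the time of an event of $\gamma$.
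\end{definition}

There can be $\Theta(n^3)$ events in total, so we use random samples to skip most of them. Order $P$ randomly, and let $R_j$ consist of the first $s_j=\min(2^{j+2},n)$ points. This gives $R_0\subset\dots\subset R_k=P$ with $k=O(\log n)$.

For a sufficiently large constant $C$, call the order \emph{good} if the following holds for all $i\le j$: every window, and every set $V(c)\cap V(c')$ with $c,c'\in\R^3$, that is disjoint from $R_i$ contains at most $C(s_j/s_i)\log n$ points of $R_j$. There are only $n^{O(1)}$ distinct sets of these two kinds. Given $R_j$, a set with $m$ points in $R_j$ misses $R_i$ with probability at most $\exp(-ms_i/s_j)$. So the order is good with probability at least $1-1/n$.

The next two lemmas are proved in Section~\ref{sec:triples}.

\begin{lemma}
\label{lem:few}
Let $j<k$ and $i\in\{1,2\}$. The expected number of basic triples that are valid for $R_j$ and have at least $i$ points in $R_{j+1}$ is $O(n^{3-i}s_j^{\,i-1})$.
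\end{lemma}

\begin{lemma}
\label{lem:pred}
Let $T$ be a basic triple that is valid for $R$ and disjoint from $R$. Then some $t\in T$ is an event of a rail $\gamma$ of $Q=T\setminus\{t\}$ with the following property. If $R$ contains events of $\gamma$ earlier than $t$, and $y$ is the latest of them, then $Q\cup\{y\}$ is valid for $R$.
\end{lemma}

A \emph{comparison} is a test of a semialgebraic condition, of bounded complexity, on $r$ and $O(1)$ input points. A \emph{round} is a batch of comparisons that are all specified before any of them is answered. We count rounds in preparation for parametric search. The following subroutines are always correct, and they meet their bounds with probability at least $1-1/n$.

\begin{subroutine}
Given $X\subseteq P$ and $O^*(n^2)$ windows, report the points of $X$ in each window. This takes $O(\log^2 n)$ rounds, and $O^*(n^{5/2})$ time plus the size of the output.
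\end{subroutine}

\begin{subroutine}
Given $j$ and $O^*(n^2)$ sets of at most three points, decide which of them are valid for $R_j$. If the order is good, this takes $O(\log^2 n)$ rounds and $O^*(n^{9/4})$ time.
\end{subroutine}

\begin{theorem}
\label{thm:decide}
For regular $r$, there is a randomised algorithm that always decides $D_P(r)$ correctly. With probability at least $1/2$, it takes $O^*(n^{5/2})$ time and $O(\log^4 n)$ rounds.
\end{theorem}

\begin{proof}
We restate the problem without separating planes, describe the sweeps that solve it, and then bound their cost.

We claim that the answer is yes if and only if, for some floor, there is a set $T$ valid for $P$ that either has at most two points or is a basic triple. A valid set clearly gives a cover. Conversely, take a partition $P=P_1\cup P_2$ given by a cover, and the floor given by Lemma~\ref{lem:floor}. Let $T\subseteq P_1$ be minimal with $v(T)=v(P_1)>0$. Then $T$ has at most two points or is basic. As $c(T)=c(P_1)$, we have $V(c(T))\subseteq P_2$. As $v(P_2)<0$, the set $T$ is valid for $P$.

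We test all sets of at most two points with Subroutine~2. To find the triples, let $\mathcal S_j$ be the set of basic triples that are valid for $R_j$ and contain a point of $R_j$. We compute $\mathcal S_0$ by brute force in $O(n^2)$ time, and our goal is $\mathcal S_k$. We obtain $\mathcal S_{j+1}$ from $\mathcal S_j$ in four steps.

\begin{enumerate}
\item Form a list of \emph{starts}. Each rail $\gamma$ gives the start $(\gamma,-\infty)$. In addition, if $y\in R_j$ is an event of a rail $\gamma$ of $Q$, and $Q\cup\{y\}\in\mathcal S_j$, then $(\gamma,v(Q\cup\{y\}))$ is a start.
\item For each start $(\gamma,z)$, find the time $z'$ of the first event of $\gamma$ in $R_j$ after time $z$, with $z'=\infty$ if there is none. To do so, begin with $z'=\infty$. For $i=0,\dots,j$, report the points of $R_i$ in the window $(\gamma,z,z')$, and lower $z'$ to the earliest time reported, if any.
\item For each start $(\gamma,z)$, where $\gamma$ is a rail of $Q$, report the window $(\gamma,z,z')$ once more. If $Q$ meets $R_{j+1}$, report all its points. Otherwise report only its points in $R_{j+1}$. Each reported point $x$ gives a candidate $Q\cup\{x\}$.
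\item Add $\mathcal S_j$ to the candidates, remove duplicates, and keep those that are valid for $R_{j+1}$.
\end{enumerate}

Every candidate is basic and meets $R_{j+1}$, so every triple that we keep is in $\mathcal S_{j+1}$. Now let $T\in\mathcal S_{j+1}$. Then $T$ is valid for $R_j$. If $T$ meets $R_j$, it is in $\mathcal S_j$ and so is a candidate. Otherwise, apply Lemma~\ref{lem:pred} with $R=R_j$ to get $t$, $Q$ and $\gamma$. Let $z$ be the time of the latest event of $\gamma$ in $R_j$ before $t$, or $-\infty$ if there is none. By the lemma, $(\gamma,z)$ is a start. Distinct events of a rail have distinct times because $r$ is regular, so $t$ lies in the window of this start in Step~3. Since $T$ meets $R_{j+1}$, either $Q$ meets $R_{j+1}$ or $t\in R_{j+1}$. In both cases $t$ is reported. This proves correctness.

For the cost, note that a triple gives at most six starts. By Lemma~\ref{lem:few} with $i=1$, the expected number of starts is $O(n^2)$. By the same lemma with $i=2$, the expected number of starts whose pair $Q$ meets $R_{j+1}$ is $O(ns_j)$. By Markov's inequality, with probability at least $3/4$ these bounds hold up to a factor $O(\log n)$, for all $j$ and all floors at once.

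Suppose also that the order is good. In Step~2 with $i\ge1$, the window misses $R_{i-1}$, so it yields $O(\log n)$ points. We find the earliest of them in one round. In Step~3 the window misses $R_j$, so it contains $O(\log n)$ points of $R_{j+1}$ and $O((n/s_j)\log n)$ points of $P$. Hence every batch of windows has total output $O(n^2\log^2 n)$, and the same bound holds for the number of candidates.

We process all starts together. In total there are $O(\log^2 n)$ calls to Subroutine~1 and $O(\log n)$ calls to Subroutine~2, which gives the stated bounds.
\end{proof}

\section{Parametric Search}
\label{sec:parametric}

The optimal radius is determined by up to four input points, so there are too many possible values to list. We search for it implicitly.

\subsection{Preliminaries}

Megiddo's technique~\cite{megiddo} runs a decision algorithm on a radius that is not yet known. In one parameter it needs three properties.

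\begin{property}
The answer to the decision problem is yes exactly when $r\ge r^*$.
\end{property}

\begin{property}
The algorithm depends on $r$ only through comparisons. Each comparison has $O(1)$ \emph{critical radii}, computable in constant time, and its outcome is constant on every interval that contains none of them.
\end{property}

\begin{property}
The comparisons are made in a small number of rounds.
\end{property}

A binary search among the critical radii of a round then answers all comparisons of that round.

\subsection{Applying the technique}

Property~1 is immediate, and Property~3 is part of Theorem~\ref{thm:decide}. For Property~2, every geometric object in Section~\ref{sec:decision} and in the subroutines is defined by $r$ and $O(1)$ input points, and we store it by naming those points. Each geometric test involves $O(1)$ objects. By quantifier elimination, the radii that pass the test form $O(1)$ points and intervals, whose endpoints are the critical radii.

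There are finitely many possible comparisons. So for every $r$ there is a regular radius $r^+>r$ with no critical radius in $(r,r^+]$, and likewise a regular radius $r^-<r$. If $r<r^*$ we also take $r^+<r^*$. We can evaluate a comparison at $r^+$ in constant time, and a run at $r^+$ decides whether $r^*\le r$. We restart any run that exceeds the bounds of Theorem~\ref{thm:decide}. This decides $D_P(r)$ for every $r$, regular or not, in $O^*(n^{5/2})$ expected time.

\begin{theorem}
\label{thm:optimise}
The optimal radius $r^*$ can be computed in $O^*(n^{5/2})$ expected time.
\end{theorem}

\begin{proof}
We maintain numbers $\ell<r^*\le u$, initially $\ell=0$ and $u=r_0$, and simulate the decision algorithm. In each round we sort the critical radii in $(\ell,u)$. With $O(\log n)$ calls to the decision algorithm, we shrink $(\ell,u)$ until it contains none of them. Every comparison of the round now has a fixed outcome on $(\ell,u)$, and the simulation continues with these outcomes.

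The simulated run is the run at the radius $(r^*)^-$, which does not depend on the random choices. So with probability at least $1/2$ it stays within the bounds of Theorem~\ref{thm:decide}. Otherwise we restart it. In expectation we make $O(\log^5 n)$ calls to the decision algorithm.

A completed run answers no. It is also the run of the algorithm at every regular radius in the final interval $(\ell,u)$. So all these radii are less than $r^*$, and therefore $r^*=u$.
\end{proof}

\section{Counting and Connecting Valid Triples}
\label{sec:triples}

We now prove Lemmas~\ref{lem:few} and~\ref{lem:pred}. The first rests on a worst-case bound.

\begin{lemma}
\label{lem:count}
For every $X\subseteq P$, at most $|X|^2$ basic triples $T\subseteq X$ are valid for $X$.
\end{lemma}

\begin{proof}
For each such triple $T$, define $\chi_T\in\{0,1\}^X$ by setting $\chi_T(x)=1$ exactly when $x\in B(c(T))$. Also define a function on $\{0,1\}^X$ by
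\[
f_T(\chi)=\prod_{x\in T}\chi(x)+\prod_{x\in T}\bigl(1-\chi(x)\bigr).
\]
It equals 1 if $\chi$ is constant on $T$, and 0 otherwise. The cubic terms cancel, so $f_T$ is a multilinear polynomial of degree at most two. Clearly $f_T(\chi_T)=1$.

Suppose that $f_{T'}(\chi_T)=1$ for another such triple $T'$. We cannot have $T'\subseteq V(c(T))$, since $v(T')>0$ and $T$ is valid for $X$. So $T'\subseteq B(c(T))$, that is, $c(T)\in K(T')$. Since $r$ is regular, $c(T)\ne c(T')$. Hence $v(T')<v(T)$.

If we sort the triples by $v$, the matrix with entries $f_{T'}(\chi_T)$ is therefore triangular with ones on the diagonal. So the polynomials $f_T$ are linearly independent. Their number is at most $1+|X|+\binom{|X|}2$, which is at most $|X|^2$ when $|X|\ge3$.
\end{proof}

We pass to samples by the averaging argument of Clarkson and Shor~\cite{cs}.

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Write $s=s_j$. For a basic triple $T$, let $\pi_T$ be the probability that $T$ is valid for a uniformly random set of $s-3$ points of $P\setminus T$. The points of $T$ do not affect its validity. Applying Lemma~\ref{lem:count} to a random $s$-point subset of $P$ gives
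\[
\frac{\binom s3}{\binom n3}\sum_T\pi_T\le s^2,
\qquad\text{so}\qquad
\sum_T\pi_T=O(n^3/s).
\]

A fixed triple $T$ has at least $i$ points in $R_{j+1}$ with probability $O((s/n)^i)$. Given the positions of its points in the order, $R_j\setminus T$ is a uniformly random subset of $P\setminus T$ of some size at least $s-3$. So $T$ is valid for $R_j$ with conditional probability at most $\pi_T$. Summing over $T$ gives $O((s/n)^i\,n^3/s)$.
\end{proof}

For Lemma~\ref{lem:pred}, we lower the center $c(T)$ along a rail and show that the ball loses no point of $R$ on the way. The planar step is a case of a known property of the hollow enclosed by convex sets~\cite{lt}. We prove it directly.

\begin{proof}[Proof of Lemma~\ref{lem:pred}]
Let $N=T\cup(R\cap B(c(T)))$, so that $c(N)=c(T)$. For $x\in T$, write $N_x=N\setminus\{x\}$. The point $c(T)$ is interior to $B(y)$ for all $y\in N\setminus T$. So $K(N_x)$ agrees with $K(T\setminus\{x\})$ near $c(T)$, and hence $v(N_x)<v(T)$. Choose $t\in T$ to maximise $v(N_t)$. Put $z_1=v(N_t)$ and $Q=T\setminus\{t\}=\{a,b\}$.

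For $z\in[z_1,v(T)]$, let $q(z)$ be the point nearest to $t$ in the slice of $K(Q)$ at height $z$. These slices are nonempty, compact and convex, and they vary continuously with $z$, so $q$ is continuous. Also $q(v(T))=c(T)$, because $c(T)$ is the only point of that slice in $B(t)$.

\medskip\noindent\emph{Claim.} For every $z\in[z_1,v(T)]$, the point $q(z)$ lies on $\partial B(a)\cap\partial B(b)$ and in $K(N_t)$.
\medskip

This is clear for $z=v(T)$, so let $z<v(T)$ and write $q=q(z)$. Then $q\notin B(t)$. For each $x\in T$, the convex set $K(N_x)$ contains $c(T)$ and has lowest height at most $z_1$. So it contains a point $p_x$ at height $z$.

If $q$ were interior to $B(b)$, it would be the point nearest to $t$ in the whole slice of $B(a)$. That slice contains $p_b\in B(t)$, which contradicts $q\notin B(t)$. So $q\in\partial B(b)$, and in the same way $q\in\partial B(a)$.

The points $p_a,p_b,p_t$ all lie in the convex set $K(N\setminus T)$. To finish the claim, it is enough to show that $q$ is in their convex hull. We may assume $q\ne p_t$. Note that $q\ne p_a,p_b$ as well, since these two points are in $B(t)$.

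Work in the plane at height $z$, with $q$ as the origin, and let $\hat x$ be the orthogonal projection of $x\in T$ to this plane. For distinct $x,y\in T$ we have $|p_y-x|\le r\le|q-x|$. Expanding gives
\begin{equation}
\label{eq:signs}
\langle p_y,\hat x\rangle\ge|p_y|^2/2>0\qquad(x\ne y).
\end{equation}
The midpoint of $q$ and $p_t$ is interior to both $B(a)$ and $B(b)$. So the Karush--Kuhn--Tucker conditions hold at the nearest point $q$, and they give
\begin{equation}
\label{eq:kkt}
\lambda_a\hat a+\lambda_b\hat b+\lambda_t\hat t=0,\qquad\lambda_a,\lambda_b\ge0,\quad\lambda_t=1 .
\end{equation}
Take the inner product of~\eqref{eq:kkt} with $p_a$. By~\eqref{eq:signs}, we get $\lambda_a>0$ and $\langle p_a,\hat a\rangle<0$. Similarly $\lambda_b>0$. The inner products of $\hat a$ and $\hat b$ with $p_t$ have the same sign, while those with $p_a$ have opposite signs. So $\hat a$ and $\hat b$ span the plane.

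Suppose that the origin is not in the convex hull of $p_a,p_b,p_t$. Then some vector $w$ has $\langle w,p_y\rangle>0$ for all $y\in T$. Write $w=\sum_{x\in T}\mu_x\hat x$. By subtracting $\max_x(\mu_x/\lambda_x)$ times~\eqref{eq:kkt}, we may assume that all $\mu_x\le0$ and that $\mu_y=0$ for some $y$. Now~\eqref{eq:signs} gives $\langle w,p_y\rangle\le0$, a contradiction. This proves the claim.

\medskip
By the claim, $q$ is a continuous path on $\partial B(a)\cap\partial B(b)$ with strictly increasing height. So it lies on one rail $\gamma$ of $Q$. The path ends at $c(T)$, so $t$ is an event of $\gamma$.

Let $Z\subseteq N_t$ be minimal with $v(Z)=z_1$. Then $|Z|\le3$ and $c(Z)=c(N_t)$. This point is not in $B(t)$, because $v(N)>z_1$. If $a\notin Z$, then
\[
v(N_a)\ge v(Z\cup\{t\})>z_1,
\]
contrary to the choice of $t$. So $a\in Z$, and likewise $b\in Z$. Thus either $Z=Q$, or $Z=Q\cup\{y_0\}$ for some $y_0\in R$.

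Now let $y$ be the latest event of $\gamma$ in $R$ before $t$, and let $z$ be its time. We show that $z\ge z_1$. This holds if $z_1\le0$ or $Z=Q$, since every event has time greater than both $0$ and $v(Q)$. Otherwise $Z=Q\cup\{y_0\}$ is basic. The point $q(z_1)$ lies in $K(N_t)$ at height $z_1$, so it equals $c(Z)$. Hence $y_0$ is an event of $\gamma$ in $R$ with time $z_1$, and again $z\ge z_1$.

A rail has at most one point at each height, so $c(Q\cup\{y\})=q(z)$. By the claim, this center covers $N_t$, which contains $R\cap B(c(T))$. Every point of $R$ that it misses is therefore missed by $c(T)$ too. So $Q\cup\{y\}$ is valid for $R$.
\end{proof}

\section{Batched Range Reporting}
\label{sec:range}

Both subroutines use the same range searching tool. Its running time is standard~\cite{am}. We include a proof because we also need the number of rounds.

We use the following form of the cutting lemma~\cite{cegs,cs}. A set \emph{crosses} a cell if the cell meets both the set and its complement. For each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, given $m$ semialgebraic sets of bounded complexity in $\R^3$ and $\rho\ge2$, we can partition $\R^3$ into at most $C_\varepsilon\rho^{3+\varepsilon}$ cells of bounded complexity, each crossed by at most $m/\rho$ sets. The vertical decomposition of a random sample of $O(\rho\log\rho)$ sets is such a partition with probability at least $1/2$.

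\begin{lemma}
\label{lem:range}
Fix $h=O(1)$ semialgebraic conditions $\varphi_i(u,x)$ of bounded complexity, where $u,x\in\R^3$, and a Boolean function $F$. A query $(u_1,\dots,u_h)$ asks for all $x\in X$ that satisfy $F(\varphi_1(u_1,x),\dots,\varphi_h(u_h,x))$. If $|X|\le n$, then with probability at least $1-n^{-3}$ we can answer $M\le n^3$ queries in $O(\log^2 n)$ rounds, and in $O^*((Mn)^{3/4}+M+n)$ time plus the size of the output.
\end{lemma}

\begin{proof}
A subproblem has $M$ queries, $m$ points, and a list of unresolved conditions. Every other condition has a known truth value that is the same for all its query--point pairs. If no condition is unresolved, we report all pairs or none. Let $\rho$ be a large constant. We discard empty subproblems, and use brute force if $M,m<\rho^4$.

Otherwise, choose an unresolved condition $\varphi_i$. Suppose that $M\ge m$. The other case is symmetric, with queries and points exchanged. Apply the cutting lemma to the $m$ sets $\{u:\varphi_i(u,x)\}$. Group the queries by the cell containing $u_i$, and split the groups so that each has at most $2M/\rho^3$ queries. This gives at most $(C_\varepsilon+1)\rho^{3+\varepsilon}$ groups. Each group has three subproblems: one with the points whose sets contain its cell, one with those whose sets miss it, and one with the at most $m/\rho$ points whose sets cross it. In the first two, $\varphi_i$ is resolved.

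Let $\Phi(M,m)=((Mm)^{3/4}+M+m)(Mm)^\varepsilon$, with $\varepsilon\le1$. Since $M\ge\max(m,\rho^4)$, we have $m/\rho\le(Mm)^{3/4}/\rho^3$. Hence
\[
\Phi(2M/\rho^3,\,m/\rho)\le6\rho^{-3-4\varepsilon}\,\Phi(M,m).
\]
For large $\rho$, the values of $\Phi$ on the crossing subproblems sum to at most $\Phi(M,m)/2$. There are $O(1)$ other subproblems. By induction on the number of unresolved conditions, and then on size, the total size of all subproblems is $O(\Phi(M,m))$. The depth of the recursion is $O(\log n)$.

One attempt to build a cutting, check it, and locate the queries takes linear time and $O(1)$ rounds. Each cell is defined by $O(1)$ sampled sets. With probability at least $1-n^{-3}$, every subproblem needs only $O(\log n)$ attempts. Handling all subproblems of the same depth together gives the bounds.
\end{proof}

Membership of $x$ in a ball of radius $r$ is a condition of the required form. So is membership in a halfspace: after scaling, one coefficient of its normal is $\pm1$, and we batch the resulting $O(1)$ types of query separately.

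\section{Subroutine 1}
\label{sec:sub1}

A window depends on more than three parameters. We reduce it to Lemma~\ref{lem:range} by fixing one point of its pair.

\begin{lemma}
Subroutine~1 can be implemented within its stated bounds.
\end{lemma}

\begin{proof}
Assign each window to one point $a$ of its pair $\{a,b\}$, and let $M_a$ be the number assigned to $a$. The two rails lie on opposite sides of the vertical plane through $a$ and $b$, and we treat the two sides separately. Once $a$ and the side are fixed, the statement that $x$ is an event of the rail $\gamma$ is a semialgebraic condition of bounded complexity on $(b,x)$.

It remains to compare the time of an event $x$ with a finite endpoint $z$ of the window. Let $\alpha$ be the part of $\gamma$ at height at most $z$. The lowest point of $\gamma\cap B(x)$ is $c(\{a,b,x\})$. So the time of $x$ is at most $z$ if and only if $B(x)$ meets $\alpha$.

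The ball $B(x)$ meets the circle through $\gamma$ in the whole circle, or in a nonempty arc that contains the point of the circle nearest to $x$. So it meets $\alpha$ if and only if it contains an endpoint of $\alpha$, or $\alpha$ contains that nearest point. The latter says that $x$ lies in the wedge formed by the halfplanes that are bounded by the line $ab$ and meet $\alpha$. As $\alpha$ is at most a half circle, this wedge is an intersection of at most three halfspaces.

Thus Lemma~\ref{lem:range} reports the events with time in $(z,z']$. We discard the event at time $z'$, if it is reported. We run the batches for all $a$ in the same rounds. With $M=\sum_aM_a=O^*(n^2)$, concavity bounds the total time, apart from the output, by
\[
\sum_{a\in P}O^*\bigl((M_an)^{3/4}+M_a+n\bigr)=O^*\bigl(nM^{3/4}+M+n^2\bigr)=O^*(n^{5/2}).\qedhere
\]
\end{proof}

\section{Subroutine 2}
\label{sec:sub2}

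Testing validity is a convex problem whose constraints are given implicitly. We solve it with Clarkson's recursive sampling algorithm~\cite{clarkson}, and find violated constraints by range reporting.

\begin{lemma}
Subroutine~2 can be implemented within its stated bounds.
\end{lemma}

\begin{proof}
Consider one of the given sets $T$, with $v(T)$ finite, and let $S=V(c(T))$. Let $g=\lceil\varepsilon\log_2n\rceil$. For an explicitly stored set $E\subseteq S$, we define a procedure $\mathrm{Solve}(i,E)$. With $Z=(S\cap R_i)\cup E$, it returns $c(Z)$, or reports that $Z$ or $K(Z)$ is empty. A call to $\mathrm{Solve}(j,\emptyset)$ then decides validity.

If $i<g$, then $|R_i|=O(n^\varepsilon)$. We list $Z$, and test the lowest point of each subset of at most three points against all of $Z$. This takes $O(1)$ rounds.

If $i\ge g$, we repeat the following. Call $\mathrm{Solve}(i-g,E)$. If it finds an empty intersection of balls, then $K(Z)$ is empty too. Otherwise let $c'$ be the point returned, and report $S\cap V(c')\cap R_i$. If the recursive call had no constraints, report $S\cap R_i$ instead. If nothing is reported, return the answer of the recursive call. Otherwise add the reported points to $E$, which does not change $Z$.

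To bound the number of repetitions, fix $Z_0\subseteq Z$ with $|Z_0|\le4$ and $v(Z_0)=v(Z)$. The height of $c'$ is at most $v(Z)$. So if $c'\in K(Z_0)$, then $c'=c(Z_0)=c(Z)$ and nothing is reported. Hence every repetition but the last adds a new point of $Z_0$ to $E$, and there are at most five. The recursion has depth $O(1/\varepsilon)$, so it makes $O(1)$ calls in all.

Each range that we query is disjoint from $R_{i-g}$. Since the order is good, it yields $O(n^\varepsilon\log n)$ points. So $E$ always has $O(n^\varepsilon\log n)$ points, and the brute force steps take $n^{O(\varepsilon)}$ time for each $T$.

We run the procedure for all the given sets in lockstep. This needs $O(1)$ batches of queries, each query being the complement of at most two balls of radius $r$. By Lemma~\ref{lem:range}, they take $O^*((n^2\cdot n)^{3/4})=O^*(n^{9/4})$ time and $O(\log^2n)$ rounds.
\end{proof}

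The proofs of Theorems~\ref{thm:decide} and~\ref{thm:optimise} are now complete.

\section{Computing the 2-Center in $\R^3$}
\label{sec:final}

We finish by recovering the two balls and removing the general position assumption.

\begin{theorem}
For every fixed $\varepsilon>0$, the Euclidean 2-center of any $n$ points in $\R^3$ can be computed in $O(n^{5/2+\varepsilon})$ expected time.
\end{theorem}

\begin{proof}
Suppose first that no four points lie on a circle. Compute $r^*$ by Theorem~\ref{thm:optimise}. If $r^*=r_0$, return two copies of the smallest enclosing ball. Otherwise run the decision algorithm at $(r^*)^+$. It finds a set $T$ that is valid for $P$, and we split $P$ into $V(c(T))$ and its complement. The same split is obtained for all radii slightly larger than $r^*$, so each part fits in a ball of radius $r^*$. The centers of the smallest enclosing balls of the two parts form an optimal solution.

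For arbitrary input, perturb the coordinates symbolically by independent infinitesimals~\cite{yap}. Each geometric operation involves $O(1)$ points and has bounded degree, so it still takes constant time. We obtain a split that is optimal for the perturbed points. There are finitely many splits, and the cost of each is continuous in the coordinates. So this split is also optimal for $P$.
\end{proof}

\section{Concluding Remarks}

A near-quadratic algorithm for all inputs remains open. Our algorithm handles only $O(n^2\log^3 n)$ candidates per decision, so the remaining gap lies entirely in range searching. The bottleneck is the test in Subroutine~1 for whether a point is an event of a rail. If that test could be written with three-parameter conditions, without fixing a point of the pair, the running time would drop to $O^*(n^{9/4})$.

The counting argument is not special to three dimensions. In $\R^d$, a lowest point is defined by at most $d$ balls, and the polynomial $\prod_{x\in T}\chi(x)-\prod_{x\in T}(\chi(x)-1)$ has degree $d-1$ when $|T|=d$. The proof of Lemma~\ref{lem:count} then gives $O(n^{d-1})$ valid candidates, against $\Theta(n^d)$ separating hyperplanes. It would be interesting to know how closely an algorithm can approach this bound.

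Finally, our algorithm uses randomisation to decide which parts of each rotation to skip. We leave open whether the same running time can be achieved deterministically.

\end{document}
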